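# Size Scaling of the Conductance in Two Dimensions with All-to-All Hopping

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the size scaling of the Landauer conductance of an $L\times L$ Anderson model with all-to-all hopping, for which numerical work has suggested a marginal phase with scaling function $\beta\simeq0$. For strong disorder $W$ we prove an asymptotically exact formula for the conductance distribution, valid from sizes that are a small power of $W$ up to the thermodynamic limit. At the band center the typical conductance grows as $L^4$ for $L\ll\sqrt W$ and stays at $(9.07/W)^2$ for $\sqrt W\ll L\ll W$. It then falls as $(2\nu/L)^2$, where the integer $\nu$ starts at one and steps up at $L\sim W^3,W^5,\dots$. The marginal phase is therefore a finite-size plateau, and the true asymptotic law is $(\ln L/L)^2$. We also prove that at every disorder strength the typical conductance is bounded below by a power of $L$.

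## Introduction

Hopping that does not decay with distance, such as that mediated by a cavity mode, changes Anderson localization in unusual ways. In a weakly disordered chain it is shielded and has almost no effect [2]. At stronger disorder it produces disorder-enhanced and disorder-independent transport, with a typical current found numerically to fall as the inverse square of the length [3]. Recent work extends this picture to power-law and structured hopping, still in one dimension [4,5].

The eigenstates of such models occupy a few distant sites [6]. They are understood analytically when the nearest neighbor hopping is absent [7–9], and Ref. [9] also treats a two-terminal current in that case.

Wang et al. [1] studied the two-dimensional model with nearest neighbor hopping and wide leads. For sizes up to $160\times160$ they found that the conductance saturates with size at strong disorder. They proposed a marginal phase with $\beta=d\langle\ln G\rangle/d\ln L\simeq0$. To our knowledge, neither this proposal nor the conductance distribution has been settled analytically.

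Here we solve the strong disorder problem for the Hamiltonian and leads of Ref. [1]. The current passes through one collective resonance. Its detuning is a Cauchy variable generated by the bulk, and its two partial widths are generated by the first few layers next to each lead. Computing all three explains the observed saturation and shows where it ends.

Several ingredients are known. Cauchy laws for resolvents appear in Refs. [8,10], and transmission through one mode on a Cauchy background in Ref. [11]. The broad distribution of resonance widths in a localized sample is discussed in Ref. [12]. Our proofs use fractional moments [13], contour deformation of the potential [14] and a standard tree bound [15].

## Model and Method

The sample is $\Lambda=\{1,\dots,L\}^2$, with $L\ge8$ and $N=L^2$ sites $x=(x_1,x_2)$. Its Hamiltonian is
$$H=T+V+\gamma\,\mathbf 1\mathbf 1^{T}.\tag{1}$$
Here $T$ is the unit nearest neighbor hopping with hard walls, $\mathbf 1$ is the vector of ones, and $\gamma\ne0$ is fixed ($\gamma=1/2$ in Ref. [1]). The $V_x$ are independent and uniform on $[-W/2,W/2]$, and $\langle\cdot\rangle$ is the disorder average.

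Square lattice leads of width $L$ are attached to the columns $x_1=1$ and $x_1=L$. As in the strong disorder calculations of Ref. [1], the leads are held at their band center, while the sample is at energy $E$. On its column, lead $i$ has the self energy
$$\Sigma_i=-\tfrac12T_\perp-\tfrac i2\Gamma_i,\qquad\Gamma_i=\sqrt{4-T_\perp^2},$$
where $T_\perp$ is the hopping along the column.

The eigenvalues of $\Gamma_i$ are $2\sin k\in(0,2]$, with $k=j\pi/(L+1)$. The Fourier coefficients of $2|\sin k|$ are $4/[\pi(1-n^2)]$ for even $n$ and zero for odd $n$. The method of images and the inequality $\Gamma_i\ge\Gamma_i^2/2$ give
$$|\Gamma_i(y,y')|\le\frac{C}{(1+|y-y'|)^{2}},\qquad1\le\Gamma_i(y,y)\le2,\qquad g^\dagger\Gamma_ig\ge\frac12\sum_{y=1}^{L-2}|g_y-g_{y+2}|^2 .\tag{2}$$
Far from the corners, $\Gamma_i(y,y)\to4/\pi$.

Put $\Gamma=\Gamma_1+\Gamma_2$, $K=T+\Sigma_1+\Sigma_2$ and $M=E-V-K$. The complex symmetric matrix $R=M^{-1}$ is the Green's function of the short range model. Define
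$$u=R\mathbf 1,\qquad F=\mathbf 1^Tu,\qquad\zeta=\gamma^{-1}-F,\qquad A_i=u^\dagger\Gamma_iu .$$
The long range term has rank one, so the full Green's function is $\mathcal G=R+uu^T/\zeta$. In units of $e^2/h$, the conductance is $G=\mathrm{Tr}[\Gamma_1\mathcal G\Gamma_2\mathcal G^\dagger]\le L$. If $G_0$ is its value at $\gamma=0$, the triangle inequality for the Hilbert–Schmidt norm gives
$$\Big|\sqrt G-\sqrt{A_1A_2}\,/\,|\zeta|\Big|\le\sqrt{G_0}.\tag{3}$$
From $M-M^\dagger=i\Gamma$ we obtain the Ward identity
$$R^\dagger\Gamma R=i(R-R^\dagger),\qquad\text{and hence}\qquad\operatorname{Im}\zeta=\tfrac12(A_1+A_2).\tag{4}$$
Thus $A_1$ and $A_2$ are the partial widths of the collective resonance. Whenever $G_0\le1$ we have $G\le4$, so the intrinsic conductance used in Ref. [1] equals $G\,(1+O(1/L))$.

A superscript $S$ means that $M$ is restricted to $S\subset\Lambda$ before inversion. For $x\ne z$ in $S$, the Schur complement formulas are
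$$R^S(x,x)=\frac1{\mathcal E_x-V_x},\qquad R^S(x,z)=R^S(x,x)\sum_{x'}K(x,x')R^{S\setminus x}(x',z),\tag{5}$$
where
$$\mathcal E_x=E-K(x,x)-\sum_{x',x''}K(x,x')R^{S\setminus x}(x',x'')K(x'',x)$$
does not depend on $V_x$.

We also use the bound of Aizenman and Molchanov [13]. For $0<s<1$ and every $W>0$,
$$\langle|R^S(x,z)|^s\rangle\le C_sW^{-s}.\tag{6}$$
It holds for any self-adjoint background operator, and so applies to the sample together with its leads. It also holds for $\mathcal G$. By (2), $\sum_{x'}|K(x,x')|^s\le C_s$ for $s>1/2$.

## The Band

### A. A Power-Law Floor at Any Disorder

**Theorem 1.** *For every $W>0$ and every bounded interval $I$ there is a constant $C$, independent of $L$, such that*
$$\frac1{|I|}\int_I\langle\ln G\rangle\,dE\ge-2\ln L-C,\qquad\langle\ln G\rangle\ge-6\ln L-C\quad\text{for each }E\in I .$$

The model is therefore never an exponential insulator. The proof rests on one estimate. Write $\ln_\pm t=\max(\pm\ln t,0)$, and let $\|\cdot\|_{\rm rms}$ be the root mean square over disorder.

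**Lemma 1.** *For every $W>0$,*
$$\big\|\ln_-(G|\zeta|^2/L^2)\big\|_{\rm rms}+\big\|\ln_-(A_i/L)\big\|_{\rm rms}\le C\ln(2+|E|+W+W^{-1}).\tag{7}$$

*Proof.* Fix $y,y'\le L-2$. Let $\sigma=(1,y)$, $x=(2,y)$ and $d=\mathbf e_\sigma-\mathbf e_{(1,y+2)}$. Define $\sigma',x',d'$ in the same way at the right lead, using row $y'$. Let $S_0$ consist of $(1,y+2)$, the neighbors of $x$ other than $\sigma$, and the corresponding sites on the right. The set $S=S_0\cup\{\sigma,x,\sigma',x'\}$ has at most 12 sites.

The polynomial
$$P=\det M\cdot\zeta\,d^T\mathcal Gd'=\gamma^{-1}d^T\operatorname{adj}(M-\gamma\mathbf 1\mathbf 1^T)\,d'$$
is affine in each $\xi_z=E-V_z$. Taking the coefficient of $\xi_z$ amounts to deleting the site $z$. Do this for every $z\in S_0$, and then set $\xi_x=\xi_{x'}=0$.

In the resulting sample, row $x$ of $M$ has a single nonzero entry, $-1$ at $\sigma$. Hence $R(\sigma,\cdot)=-\mathbf e_x$, and likewise on the right. This gives $u(\sigma)=u(\sigma')=-1$ and $R(\sigma,\sigma')=0$, so $\zeta\mathcal G(\sigma,\sigma')=1$. The operations therefore turn $P$ into $P_0=\det M^{\Lambda\setminus S}$. They also turn the polynomial $\det M\cdot d^Tu$ into $-P_0$.

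Each operation replaces some $c_0+c_1\xi$ by $c_0$ or $c_1$. For $\delta\le1/2$ and $j=0,1$,
$$\mathbb P\big(|c_0+c_1\xi|<\delta|c_j|\big)\le C\delta\,(1+|E|/W+1/W).$$
So $\|\ln_-|P/P_0|\|_{\rm rms}$ is bounded by the right side of (7). The same bound holds for $\ln_+|\det M/P_0|$, because this ratio is a product of at most 12 factors $\mathcal E_z-V_z$, each controlled by (6).

Consequently $\ln_-|\zeta\,d^T\mathcal Gd'|$ and, in the same way, $\ln_-|d^Tu|$ obey that bound. By (2), $G\ge\frac14\sum_{y,y'}|d^T\mathcal Gd'|^2$ and $A_1\ge\frac12\sum_y|d^Tu|^2$. Since $\ln_-$ is convex and decreasing, (7) follows. ∎

*Proof of Theorem 1.* Lemma 1 gives $\langle\ln G\rangle\ge2\ln L-2\langle\ln|\zeta|\rangle-C$.

As a function of $E$, the ratio $f=F/N$ is rational and vanishes at infinity. In the upper half plane $\operatorname{Im}f\le0$, and $|f(i)|\le1$. So $\ln|i-f|$ is harmonic there, and $|i-f|\ge\max(1,|f|)$. Poisson's formula gives
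$$\int\frac{\ln|i-f(E)|}{\pi(1+E^2)}\,dE\le\ln2 .$$
Since $|\zeta|\le CN|i-f|$, the first claim follows.

At fixed $E$, use $u(x)^2/\zeta=\mathcal G(x,x)-R(x,x)$. It gives $|F|\le|\zeta|^{1/2}Q$, where $Q=\sum_x|\mathcal G(x,x)-R(x,x)|^{1/2}$. Hence $|\zeta|\le2/|\gamma|+Q^2$. By (6), $\langle Q\rangle\le CN$, so $\langle\ln|\zeta|\rangle\le2\ln N+C$. ∎

### B. Size Scaling at Strong Disorder

Introduce the parameters
$$p=\frac LW,\qquad q=\frac{\pi L^2}W,\qquad\zeta_*=\frac1\gamma-\frac{L^2}W\ln\frac{W+2E}{W-2E},$$
$$\alpha=\frac{\ln L}{\ln W},\qquad\nu=\max\Big\{1,\Big\lfloor\frac{\alpha+1}2\Big\rfloor\Big\}.$$
With $\kappa=2/\pi$, let $Y_p$ be the sum of $2\kappa/(v^2+\kappa^2)$ over the points $v$ of a Poisson process of density $p$ on the line. Then $\langle e^{-\lambda Y_p}\rangle=e^{-p\Psi(\lambda)}$, where
$$\Psi(\lambda)=\int_{\mathbb R}\Big(1-e^{-2\kappa\lambda/(v^2+\kappa^2)}\Big)dv=2\pi\lambda\,e^{-\pi\lambda/2}\Big[I_0\big(\tfrac{\pi\lambda}2\big)+I_1\big(\tfrac{\pi\lambda}2\big)\Big].$$
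Up to scale, this is the Ladenburg–Reiche function of spectroscopy. Finally, put
$$h(p)=\langle\ln Y_p\rangle=\int_0^\infty\big(e^{-\lambda}-e^{-p\Psi(\lambda)}\big)\frac{d\lambda}\lambda .$$

**Theorem 2.** *Fix $\epsilon>0$ and let $W\to\infty$. The following hold uniformly in $|E|\le W/4$ and in all $L\ge W^\epsilon$ for which $\alpha$ is at distance at least $\epsilon$ from $3,5,7,\dots$. First,*
$$\langle\ln G\rangle=2\ln\nu+2h(p)-\ln(\zeta_*^2+q^2)+o(1).\tag{8}$$
*Second, with $Y_p'$ a copy of $Y_p$, $X$ a standard Cauchy variable, and all three independent,*
$$G\simeq\frac{\nu^2\,Y_pY_p'}{(\zeta_*+qX)^2},\tag{9}$$
*in the sense that the Lévy distance between the laws of the logarithms tends to zero. If $\alpha$ is allowed to approach $3,5,7,\dots$, then (8) holds with an additional error $O(1/\nu)$.*

The proof is in the Supplementary Material. The theorem puts no upper limit on $L$, so it includes the thermodynamic limit.

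**Corollary.** *At $E=0$ and fixed, sufficiently large $W$,*
$$\limsup_{L\to\infty}\Big|\langle\ln G\rangle-2\ln\frac{\ln L}{L\ln W}\Big|\le\delta(W),\qquad\delta(W)\to0\ \text{ as }W\to\infty .$$
*In particular, $\langle\ln G\rangle/\ln L\to-2$, and there is no marginal phase.*

To see this, note that $\Psi\sim2\pi\lambda$ at small $\lambda$. Hence $Y_p/(2\pi p)\to1$ and $h(p)=\ln(2\pi p)+o(1)$ as $p\to\infty$. Inserting this and $2\nu\sim\ln L/\ln W$ into (8) gives the Corollary.

At large $\lambda$, $\Psi\sim4\sqrt\lambda$. So as $p\to0$, $Y_p/(8p^2)$ tends in law to $\chi^{-2}$, with $\chi$ a standard Gaussian. Also
$$\int_0^\infty(\Psi-4\sqrt\lambda)\frac{d\lambda}\lambda=\int_{\mathbb R}\ln\frac{v^2}{v^2+\kappa^2}\,dv=-4,$$
and dominated convergence yields
$$h(p)=\ln(c_*p^2)-4p+o(p),\qquad c_*=16\,e^{C_{\rm Euler}}\approx28.5 .\tag{10}$$
At $E=0$ there are thus three regimes, with $\chi,\chi'$ independent:

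| Range | Law of $G$ | $e^{\langle\ln G\rangle}$ | $\beta$ |
|---|---|---|---|
| $L\ll\sqrt W$ | $\big(8\gamma L^2/(W^2\chi\chi')\big)^2$ | $(c_*\gamma L^2/W^2)^2$ | $4$ |
| $\sqrt W\ll L\ll W$ | $\big(8/(\pi W\chi\chi'X)\big)^2$ | $\big(c_*/(\pi W)\big)^2$ | $0$ |
| $L\gg W$, between steps | $\big(2\nu/(LX)\big)^2$ | $(2\nu/L)^2$ | $-2$ |

In the last regime the conductance does not depend on $\gamma$, and it depends on $W$ only through the integer $\nu$.

The steps have a simple heuristic origin. A level in the $n$-th column has a width of order $W^{-2(n-1)}$, and the column holds $L/W$ levels per unit energy. These levels cover the Fermi energy once $L\gg W^{2n-1}$. The column then adds $2\pi L/W$ to the partial width, whatever its depth. So $\nu$ counts the columns that take part in transport.

### C. The Saturation Seen in Finite Samples

The strong disorder data of Ref. [1] lie mostly at $p\lesssim1$. For small $p$ and $E=0$, Eqs. (8) and (10) put $\langle\ln G\rangle$ at its plateau value plus
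$$-\ln\Big[1+\Big(\frac W{\pi\gamma L^2}\Big)^2\Big]-\frac{8L}W .\tag{11}$$
This expression has a broad maximum near $L=\big(W^3/2\pi^2\gamma^2\big)^{1/5}$.

For $\gamma=1/2$ and $W=256$, $1024$, $4096$, the maximum falls at $L\approx20$, $47$, $107$. At these three disorder strengths, Ref. [1] reports a turnover after $L=20$, saturation between 40 and 80, and saturation between 80 and 160.

At $W=4096$, expression (11) equals $-1.37$, $-0.31$, $-0.32$ for $L=40,80,160$. This is the rise followed by saturation described there. It predicts a drop to about $-0.6$ at $L=320$. These numbers only evaluate the asymptotic formula, whose error we have not quantified at such sizes.

## Summary

We have obtained the conductance distribution of the two-dimensional all-to-all model at strong disorder, including its thermodynamic limit. The regime with $\beta\simeq0$ exists only for $\sqrt W\ll L\ll W$. Beyond it the conductance follows a staircase in $L^2G$, whose envelope is $G\sim(\ln L/L)^2$. At any disorder, a power-law lower bound excludes exponential decay.

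We have not proved a matching upper bound at weak disorder or resolved the shape of the steps. At fixed $W$, the prefactor of $(\ln L/L)^2$ is determined only up to the error $\delta(W)$.

## Supplementary Material: Proof of Theorem 2

Throughout, $W$ is large, $|E|\le W/4$, $L\ge W^\epsilon$ and $4/5\le s<1$. Constants do not depend on $W$, $L$ or $E$.

An event is *negligible* if its probability is at most $CL^{-\theta}$ for some $\theta>0$. A random quantity $Q$ has *size* $b$ if $|Q|>L^\theta b$ is negligible for every $\theta>0$. By Markov's inequality, this holds if $\langle|Q|^t\rangle\le Cb^t$ for some $t>0$. We use $|\sum_ja_j|^s\le\sum_j|a_j|^s$ freely.

### S1. Two averaging lemmas

Both lemmas also hold if each $\Gamma_i$ is replaced by a real positive definite matrix obeying the first bound in (2).

**Lemma 2.** *For $W\ge W_0(s)$ and all $x\in S\subset\Lambda$,*
$$\sum_z\rho(x-z)\,\langle|R^S(x,z)|^s\rangle\le CW^{-s},\qquad\rho(x)=W^{s^2|x_1|}.$$
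*If $K$ has range at most $r\ge1$ on $S$, one may take $\rho(x)=W^{s^2|x_1|}e^{|x_2|/r}$.*

*Proof.* The weight is submultiplicative, and $\sum_{x'}\rho(x-x')|K(x,x')|^s\le CW^{s^2}$. Let $\Phi_k$ be the maximum of the left side over $x$ and $|S|\le k$. Averaging (5) over $V_x$ first gives
$$\Phi_k\le CW^{-s}\big(1+CW^{s^2}\Phi_{k-1}\big).$$
Since $s^2<s$, induction on $k$ proves the claim. ∎

In particular, $\langle|u(x)|^s\rangle\le CW^{-s}$. Combine this with Lemma 1, $|\zeta|\ge A_1/2$ and $G\le L$. It follows that $\ln G$, $\ln A_i$ and $\ln|\zeta|$ have rms at most $C\ln L$. By Cauchy–Schwarz, negligible events contribute $o(1)$ to their averages.

Lemma 2 also shows that $G_0\le e^{-L}$ off a negligible event. By Chebyshev's inequality, $A_1A_2/|\zeta|^2\ge e^{-\sqrt L}$ off a negligible event. Equation (3) therefore gives
$$\big\langle\big|\ln G-\ln A_1-\ln A_2+2\ln|\zeta|\big|\big\rangle\to0 .\tag{S1}$$

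Put $m=W^{-1}\big(\ln\frac{W+2E}{W-2E}-i\pi\big)$, $Z=W\zeta/N$ and $Z_0=\langle Z\rangle$.

**Lemma 3.** *Let $S$ be a rectangle whose left side lies in the first column. Then*
$$\sum_z\big|\langle R^S(x,z)\rangle-m\,\delta_{xz}\big|\le CW^{-2}.\tag{S2}$$
*In particular, $Z_0=(W/N)(\zeta_*+iq)+O(1/W)$ and $\operatorname{Im}Z_0\ge3$. Moreover, for some $c>0$,*
$$\big|\langle e^{i\tau Z}\rangle-e^{i\tau Z_0}\big|\le C\tau^2e^{-2\tau}/N\qquad(0\le\tau\le cN).\tag{S3}$$

*Proof.* Suppose $\operatorname{Im}V_x\le0$ for all $x$, and $M^S\psi=0$. Taking the imaginary part of $\psi^\dagger M^S\psi$ shows that $\psi$ vanishes on the first column. The equation then forces $\psi=0$ column by column.

So $R^S$ is analytic in each $V_x$ on the closed lower half plane. We may move every integration to the lower semicircle $|v|=W/2$. There $dv/W$ has total mass 1 and total variation $\pi/2$, and $|E-v|\ge W/4$.

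The Neumann series in $K$ now expresses $R^S$ as a sum over walks $\omega$. A walk with $|\omega|$ vertices has a weight $F_\omega$ with $|F_\omega|\le(4/W)^{|\omega|}K_\omega$, where $K_\omega$ is the product of the $|K|$ along it. Integration costs at most $(\pi/2)^{|\omega|}$. The one-vertex walk gives $m$, and the others sum to $O(W^{-2})$. This proves (S2).

Next expand $\langle(F-\langle F\rangle)^k\rangle$ over $k$-tuples of walks. A tuple contributes only if each of its walks meets another. Its contribution is at most $\prod_jt(\omega_j)$, where
$$t(\omega)=2(\pi^2/W)^{|\omega|}K_\omega,\qquad\sum_{\omega\ni x}t(\omega)e^{|\omega|}\le C_1/W .$$
We bound the sum over tuples by a sum over spanning forests of their intersection graph that have no isolated vertex.

Let $\lambda\ge0$ and $\delta=C_1\lambda/W\le1$. The exponential generating function of trees with root $\omega$ and height at most $j$ satisfies
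$$\mathcal T_{j+1}(\omega)=\lambda t(\omega)\exp\sum_{\omega'\cap\omega\ne\emptyset}\mathcal T_j(\omega').$$
By induction, $\mathcal T_j(\omega)\le\lambda t(\omega)e^{\delta|\omega|}$. Trees with at least two vertices thus total at most
$$\sum_\omega\lambda t(\omega)\big(e^{\delta|\omega|}-1\big)\le N\delta^2 .$$
Hence $|\langle e^{-i\lambda(F-\langle F\rangle)}\rangle-1|\le e^{N\delta^2}-1$. Taking $\lambda=\tau W/N$ and using $\operatorname{Im}Z_0\ge3$ gives (S3). ∎

### S2. The denominator

By (4), $\operatorname{Im}Z\ge0$. For $\delta\ge1/L$, Frullani's integral and (S3) give
$$\langle\ln(Z+i\delta)\rangle-\ln(Z_0+i\delta)=\int_0^\infty\big(e^{i\tau Z_0}-\langle e^{i\tau Z}\rangle\big)e^{-\tau\delta}\,\frac{d\tau}\tau=O(1/N).$$
The range $\tau>cN$ contributes only $O(e^{-cL})$.

Subtract this identity at $\delta$ from the one at $2\delta$. The quantity $\ln|Z+2i\delta|-\ln|Z+i\delta|$ is nonnegative, and is at least $\frac12\ln\frac74$ when $|Z|\le\delta$. Hence $\mathbb P(|Z|\le\delta)\le C\delta$.

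The event $|Z|\le L^{-1/2}$ is therefore negligible, and $\langle\ln|Z|\rangle=\langle\ln|Z+i/L|\rangle+o(1)$. We conclude that
$$\langle\ln|\zeta|\rangle=\tfrac12\ln(\zeta_*^2+q^2)+o(1).\tag{S4}$$

### S3. The partial widths for $L\le W^{3/2}$

Take $s=4/5$ and $a=\min(p,p^2)$. For a site $y$ of the first column, let
$$\kappa_y=\tfrac12\Gamma_1(y,y)\in[\tfrac12,1],\qquad g_y=(E-V_y+i\kappa_y)^{-1}.$$
By (5), $u(y)=f_y/(\mathcal E_y-V_y)$, where $f_y=1+\sum_xK(y,x)u^{\Lambda\setminus y}(x)$.

Both $f_y-1$ and $\mathcal E_y-E-i\kappa_y$ are independent of $V_y$. By Lemma 2, their $s$-th moments are at most $CW^{-s}$. Since $|g_y|\le2$,
$$|u(y)-g_y|\le\frac{|f_y-1|+2|\mathcal E_y-E-i\kappa_y|}{|\mathcal E_y-V_y|},\qquad\text{so}\qquad\langle|u(y)-g_y|^s\rangle\le CW^{-2s}.$$

The norm of $u-g$ on the column thus has size $L^{5/4}W^{-2}$. By (2) and independence, so does the off-diagonal part of $g^\dagger\Gamma_1g$. In the present range, $L^{5/4}W^{-2}\le L^{-1/4}\min(a,\sqrt a)$. Therefore, off a negligible event,
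$$\big|\sqrt{A_1}-\sqrt{\hat A_1}\big|\le L^{-1/10}\sqrt a,\qquad\hat A_1=\sum_y\frac{2\kappa_y}{(E-V_y)^2+\kappa_y^2}.\tag{S5}$$

The terms of $\hat A_1$ are independent, so $\langle e^{-\lambda\hat A_1}\rangle=\prod_y(1-\Psi_y/W)$. Here $\Psi_y$ is the integral defining $\Psi$, with $\kappa_y$ in place of $\kappa$ and the range cut to $|v+E|\le W/2$. It satisfies
$$c\min(\lambda,\sqrt\lambda,W)\le\Psi_y\le C\min(\lambda,\sqrt\lambda).$$

Take $\lambda=\mu/a$ with $\mu$ fixed. Each $\Psi_y/W$ is then $O(1/L)$. The cutoff changes $\sum_y\Psi_y/W$ by $O(1/\min(L,W))$. Also $\kappa_y\to\kappa$ for all but $o(L)$ sites. Hence
$$\langle e^{-\mu\hat A_1/a}\rangle-\langle e^{-\mu Y_p/a}\rangle\to0 .$$

For $t\ge1$, the bounds on $\Psi_y$ also give
$$\mathbb P(\hat A_1>ta)\le Ct^{-1/2},\qquad\mathbb P(\hat A_1<a/t)\le e^{1-c\min(\sqrt t,L)} .$$
In addition, $\hat A_1\ge cL/W^2$ always. So $\ln(\hat A_1/a)$ has bounded rms. The same holds for $\ln(Y_p/a)$, by the same estimates without the cutoff.

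Together with (S5), these facts show that
$$\langle|\ln A_1-\ln\hat A_1|\rangle\to0,\qquad\hat A_1\simeq Y_p,\qquad\langle\ln A_1\rangle=h(p)+o(1).\tag{S6}$$
The same holds for $A_2$ by reflection.

### S4. The partial widths for $L\ge W^{3/2}$

Fix $0<\eta<1/4$ and let $n_\pm=\lfloor((1\pm\eta)\alpha+1)/2\rfloor\ge1$. Let $b_n$ be the indicator of the first $n$ columns. Put $\phi_n=Rb_n$ and $B_n=\phi_n^\dagger\Gamma_1\phi_n$. By (4) and (S2),
$$\langle B_n\rangle\le-2\operatorname{Im}\langle b_n^TRb_n\rangle=2\pi np\,(1+O(1/W)).\tag{S7}$$

**Upper bound.** By Lemma 2, the norm of $u-\phi_{n_+}$ on the first column has size $L^{1/s}W^{-1-sn_+}$. Since $n_++\frac12>\frac12(1+\eta)\alpha$, this is at most
$$\sqrt p\;L^{1/s-1/2-s(1+\eta)/2}.$$
Choose $s$ so close to 1 that the exponent is negative. Then, off a negligible event,
$$\sqrt{A_1}\le\sqrt{B_{n_+}}+o(\sqrt p).\tag{S8}$$
In particular $A_1$ has size $p$, and so does $A_2$.

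**Lower bound.** Let $n=n_-$ and $J=b_n^Tu$. By (4), $\phi_n^\dagger\Gamma u=-2\operatorname{Im}J$. By Lemma 2, the contribution of $\Gamma_2$ is exponentially small in $L$ off a negligible event.

We show in three steps that $J=mnL+o(np)$ off a negligible event. Cauchy–Schwarz then gives
$$\sqrt{A_1B_{n_-}}\ge2\pi n_-p\,(1-o(1)).\tag{S9}$$
Write $w=\lceil\ln^2L\rceil$, and let $\|\cdot\|_j$ be the Euclidean norm on column $j$.

*Step 1: $\|u\|_1$ and $\|u\|_L$ have size $\sqrt p$.* This needs proof because the smallest eigenvalue of $\Gamma_1$ is of order $1/L$.

Let $Q_y=\{x\in\Lambda:2\le x_1\le w,\ |x_2-y|\le w\}$. Call $y$ *good* if $|E-V_{(1,y)}|\ge W/100$ and
$$|R^{Q_y}((2,y),z)|\le e^{-|z_1-2|-|z_2-y|}\qquad\text{for all }z\in Q_y .$$
By Lemma 2 with $r=1$, each $y$ is good with probability at least $9/10$.

Solve $Mu=\mathbf 1$ inside $Q_y$ in terms of the values outside. Off the negligible event $\sum_x|u(x)|>L^{10}$, the three far sides contribute at most 1 at every good $y$. Thus
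$$|u(2,y)|\le C+\sum_{y'}e^{-|y-y'|}\,|u(1,y')| .$$
Inserting this into the equation at $(1,y)$ gives
$$W|u(1,y)|\le C+C\sum_{y'}(1+|y-y'|)^{-2}\,|u(1,y')| .$$
By Young's inequality,
$$\sum_{y\ \rm good}|u(1,y)|^2\le CW^{-2}\big(L+\|u\|_1^2\big).\tag{S10}$$

Divide the column into sets $U$, each consisting of between $w^2$ and $2w^2$ consecutive sites of equal parity. Sites more than $2w$ apart are good independently. Split each $U$ into $w+1$ classes of such sites and apply Hoeffding's inequality. Except with total probability $CLwe^{-cw}$, at least half of every $U$ is good.

For $y,y'\in U$,
$$|u(1,y)|^2\le2|u(1,y')|^2+4w^2\sum_{j,\,j+2\in U}|u(1,j)-u(1,j+2)|^2 .$$
Average over good $y'$, sum over $y$ and $U$, and use (2). This yields
$$\|u\|_1^2\le4\sum_{y\ \rm good}|u(1,y)|^2+16w^4A_1 .$$
With (S10) and $W$ large, $\|u\|_1^2\le Cw^4(A_1+p)$. The last column is treated in the same way.

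*Step 2: leads of finite range.* Let $r=\lceil L^{\eta/8}\rceil$. In each $\Gamma_i$, delete the entries with $|y-y'|>r$ and add $C/r$ to the diagonal. Primes denote this modified model. By (2), a suitable $C$ gives $\Gamma_i'\ge1/r$ and $\|\Gamma_i'-\Gamma_i\|=O(1/r)$.

The resolvent identity reads $J-J'=(\phi_n')^T(K-K')u$, where $K-K'$ acts on the two boundary columns only. By (4) and (S2),
$$\langle\|\phi_n'\|_1^2+\|\phi_n'\|_L^2\rangle\le r\,\langle\phi_n'^\dagger\Gamma'\phi_n'\rangle\le Crnp .$$
Since $n\le\ln L$, Step 1 shows that $J-J'$ has size $p\,r^{-1/2}$.

*Step 3: self-averaging of $J'$.* Define
$$S_y=\{x\in\Lambda:x_1\le w,\ |x_2-y|\le rw\},\qquad\psi=R'^{\,S_y}\mathbf 1,\qquad J_y=\sum_{j\le n}\psi(j,y).$$
For $x=(j,y)$ with $j\le n$,
$$u'(x)-\psi(x)=\sum_{z\in S_y,\ z'\notin S_y}R'^{\,S_y}(x,z)\,K'(z,z')\,u'(z').$$
Every nonzero term has $\rho(x-z)\ge e^{w/2}$, with the finite range weight of Lemma 2. By Cauchy–Schwarz, the moment of order $s/2$ of this difference is at most $L^Ce^{-w/4}$. So $|J'-\sum_yJ_y|\le1$ off a negligible event.

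By (S2), $\langle J_y\rangle=nm+O(n/W^2)$. By (4) and (S2),
$$\langle\|\psi\|_1^2\rangle\le r\,\langle\psi^\dagger\Gamma'\psi\rangle\le Cr^2w^2/W .$$
Solving $M'\psi=\mathbf 1$ column by column gives, with an absolute constant $C_0$,
$$\|\psi\|_j\le(C_0W)^{j-1}\big(\|\psi\|_1+\sqrt{rw}/W\big).$$
Hence $\langle|J_y|^2\rangle\le Cr^2w^2(C_0W)^{2n-3}$.

The variables $J_y$ and $J_{y'}$ are independent for $|y-y'|>2rw$. Since $2n-1\le(1-\eta)\alpha$, we have $(C_0W)^{2n-1}\le L^{1-\eta/2}$ for large $W$. Therefore
$$\operatorname{Var}\sum_yJ_y\le Cp^2r^3w^3\,\frac{(C_0W)^{2n-1}}L\le Cp^2w^3L^{-\eta/8}.$$
Chebyshev's inequality completes the proof of (S9).

**Matching the bounds.** Let $\Omega$ be the event on which (S8) and (S9) hold, and put $a_\pm=2\pi n_\pm p$. From (S7) and (S8),
$$\langle A_1;\Omega\rangle\le a_+(1+o(1)).$$
From (S7), (S9) and $\ln t\le t-1$,
$$\langle\ln(A_1/a_-)\rangle\ge-\langle\ln(B_{n_-}/a_-);\Omega\rangle-o(1)\ge-o(1).$$
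It follows that $\ln a_--o(1)\le\langle\ln A_1\rangle\le\ln a_++o(1)$.

Now $n_-\le\nu\le n_+$ and $n_+-n_-\le\eta\alpha+1$, so $\ln(n_+/n_-)=O(\eta+1/\nu)$. Suppose that $\alpha$ is at distance at least $\epsilon$ from $3,5,\dots$. Then either $n_+=n_-$ or $\eta\alpha\ge\epsilon$, so $\ln(n_+/n_-)=O(\eta/\epsilon)$.

Let $\eta\to0$ after $W\to\infty$. We obtain
$$\langle\ln A_i\rangle=\ln(2\pi\nu p)+o(1),\tag{S11}$$
with an additional error $O(1/\nu)$ if $\alpha$ is unrestricted.

In the restricted case, $t=A_i/(2\pi\nu p)$ satisfies $\langle t-1-\ln t;\Omega\rangle\to0$, so $t\to1$ in probability. Because $p\to\infty$ here, this says that $A_i\simeq\nu Y_p$, and (S11) equals $\ln\nu+h(p)+o(1)$.

### S5. Completion of the proof

Equation (8) follows from (S1), (S4), (S6) and (S11). It remains to establish the joint law in (9). For each $\tau\ge0$, Lemma 3 gives
$$\big\langle e^{i\tau(Z-W\zeta_*/N)}\big\rangle\to e^{-\pi\tau},\tag{S12}$$
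which is the characteristic function of $\pi X$.

If $L\ge W^{3/2}$, then $\operatorname{Im}Z=W(A_1+A_2)/(2N)$ has size $1/L$. So $(\zeta-\zeta_*)/q\to X$ in law. The $A_i$ are asymptotically deterministic, so independence is automatic.

If $L\le W^{3/2}$, let $F^\circ$ be the value of $F$ with both boundary columns deleted. It is real and independent of $\hat A_1$ and $\hat A_2$, which are also independent of each other.

Delete the $2L$ boundary sites one at a time. Each deletion changes $F$ by $f_y^2/(\mathcal E_y-V_y)$, evaluated in the current sample. Use $|f_y|^2\le2+2|f_y-1|^2$, and take moments of order $4/5$ and $2/5$ for the two resulting sums. Then $F-F^\circ$ has size
$$L^{5/4}W^{-1}+L^{5/2}W^{-3}\le2L^{-3/4}N/W .$$
So (S12) also holds with $F^\circ$ in place of $F$. Thus $(\zeta-\zeta_*)/q\to X$ in law, independently of $\hat A_1$ and $\hat A_2$.

In both cases, pass to a subsequence along which $(\zeta_*,q)/\sqrt{\zeta_*^2+q^2}$ converges to some $(c_1,c_2)$. Since $c_1+c_2X\ne0$ almost surely, logarithms may be taken in the limit. Equation (9) now follows from (S1). ∎
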